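\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Thouless pumping of high-power solitons of arbitrary order in nonlocal media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thouless pumping carries a soliton over a quantized distance in each cycle of a slowly varying lattice. In nonlocal media it has been found numerically for fundamental, dipole, and tripole solitons, the last two only in finite power windows. Here we prove quantized transport directly from the propagation equation. For a broad class of response kernels, a fundamental soliton above a power threshold follows a maximum of the lattice, however slow the sliding. If the lattice has one maximum per period, the displacement is given by the Chern index of the top band, with no upper limit on the power. In the lattice used in earlier simulations, by contrast, pumping must break down for every nonlocality degree $d$, at propagation constants at most of order $\sqrt d$ for large $d$. For smooth kernels, we prove that multipoles with any number of poles and two-dimensional vortices of any charge are pumped with their shape preserved, at all sufficiently high powers. For the exponential kernel, we prove pumping of the center of mass of narrow beams of arbitrary shape, in a power window that widens with $d$.
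\end{abstract}

\maketitle

\section{Introduction}

Quantized transport in slowly modulated lattices~\cite{Thouless} survives in the presence of nonlinearity~\cite{Jurgensen21}. Weakly nonlinear lattice solitons follow Wannier centers, so that their displacement is set by a Chern index~\cite{Jurgensen22,Mostaan}. In local Kerr media this transport is arrested at high power~\cite{Jurgensen21,Fu}, an effect explained by approximate particle models~\cite{Fu,Hu}. Two-dimensional pumping has been simulated for solitons without vorticity in cubic~\cite{Fu2D} and quadratic~\cite{Ye26} media.

Ye, Ryazhapov, Kartashov, and Konotop~\cite{Ye} extended these studies to a medium with an exponential nonlocal response. From simulations they concluded that moderate nonlocality removes the upper power limit for fundamental solitons, and that dipoles and tripoles are pumped in finite windows. They left other kernels as an open question and anticipated pumping of vortex solitons.

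The rigorous results closest to this problem do not settle these points. Newtonian motion of narrow ground-state solitons is known~\cite{FGJS}, also in time-dependent potentials~\cite{AbouSalem}. It requires a nondegeneracy assumption and holds over a distance restricted by the soliton width, which excludes arbitrarily slow pumping at a fixed power. The recent adiabatic theorem of Bachmann and Schraven~\cite{BS} concerns ground states of a trapped, repulsive equation. Those authors point to the unknown uniqueness of minimizers as an obstacle in the nonlocal case. Wave packets of general shape have been treated for smooth kernels in semiclassical scalings~\cite{APPP,CC}, up to logarithmically long times. The stability of higher-order solitons in uniform media with a Gaussian response is known from numerics and from the analogy with a harmonic oscillator~\cite{Snyder,Xu,Briedis,Yakimenko,Skupin}.

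In this paper, we obtain three results. Theorem~\ref{t1} determines the transport of high-power fundamental solitons, uniformly in the sliding velocity and without assuming uniqueness or nondegeneracy of the soliton. It shows that the absence of an upper power limit is a property of the lattice, and that the lattice of Ref.~\onlinecite{Ye} does not have this property. Theorem~\ref{t2} establishes stable pumping of multipoles and vortices of every order for smooth kernels. Theorem~\ref{t3} treats beams of arbitrary shape for the exponential kernel. The longer proofs are in the Appendices.

\section{The model}

We consider, for $x\in\mathbb R^D$ with $D=1$ or $2$,
\begin{equation}\label{nls}
i\psi_z=-\tfrac12\nabla^2\psi-\R(x,s)\psi-(K*|\psi|^2)\psi,\qquad s=\alpha z .
\end{equation}
The lattice $\R$ is smooth, periodic in $x$, and $1$-periodic in $s$. Thus $N$ cycles take the distance $N/\alpha$, where $\alpha>0$ is the sliding velocity. The kernel $K$ is real, even, bounded, and continuous. With $W=K(0)-K$ and $\tau(x)=\min(|x|^2,1)$, we assume
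\begin{equation}\label{cK}
c_K=\inf_{x\ne0}W(x)/\tau(x)>0 .
\end{equation}
This includes Gaussian and Lorentzian kernels, as well as the exponential kernel of Ref.~\onlinecite{Ye},
\begin{equation}\label{exp}
K(x)=\frac{e^{-|x|/\sqrt d}}{2\sqrt d},\qquad D=1 .
\end{equation}

Write $\psi=\sqrt U u$, where $U$ is the power and $\|u\|=1$ in $L^2$, and let $\av{f}=\int f|u|^2dx$. The center of mass is $x_c=\av x$, the current is $j=\Im(\bar u\nabla u)$, and the momentum is $P=\int j\,dx$. Up to a constant, the energy per unit power is $H_s=\E-\av\R$, where
\begin{equation}
\E(u)=\frac12\|\nabla u\|^2+\frac U2\iint W(x-y)|u(x)|^2|u(y)|^2dx\,dy .
\end{equation}
Since $K$ is bounded, solutions with $H^1$ data are global. They obey the standard balance laws
\begin{equation}\label{balance}
\frac{dH_s}{dz}=-\alpha\av{\partial_s\R},\qquad \frac{dP}{dz}=\av{\nabla\R},\qquad \frac{dx_c}{dz}=P .
\end{equation}
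Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $U$ or $\alpha$.

\section{Linear spectrum and lattice maxima}
\label{linear}

A \emph{track} is a smooth curve $q(s)$, $0\le s\le N$, of nondegenerate local maxima of $\R(\cdot,s)$. Differentiating $\nabla\R(q(s),s)=0$ shows that the function
\begin{equation}\label{S}
S(x,s)=\partial_s\R(x,s)-\partial_s\R(q,s)+q'\cdot\nabla\R(x,s)
\end{equation}
vanishes at $x=q$ together with its gradient. Hence
\begin{equation}\label{Sbound}
|S(x,s)|\le C\tau(x-q).
\end{equation}

For the simplest lattices, the displacement along a track is fixed by the linear spectrum.

\begin{proposition}\label{chern}
Let $D=1$, and let $\R(\cdot,s)$ have exactly two critical points per period $X$ for every $s$, both nondegenerate. Then the top band is isolated, and its Chern index satisfies $q(1)-q(0)=C_1X$.
\end{proposition}

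\emph{Proof.} We adapt a classical proof of the four-vertex theorem~\cite{OT}. Suppose that the first gap closes at some $s$. Then all real nonzero solutions of $y''+2(\R-b)y=0$ at the band edge $b$ are antiperiodic and have one simple zero per period~\cite{MW}. Choose solutions vanishing at the maximum and at the minimum of $\R$, respectively. Their product $f$ is periodic and changes sign exactly where $\R_x$ does, so $\int_0^X\R_xf\,dx\neq0$. But $f'''+8(\R-b)f'+4\R_xf=0$, and integration over a period gives $\int_0^X\R_xf\,dx=0$. The gap is therefore open.

Now deform the lattice. First reparametrize $x$, keeping the maximum at $q$ and moving the minimum to $q+X/2$. Then interpolate linearly to $\cos[2\pi(x-q(s))/X]$. The two critical points persist, so the gap stays open and $C_1$ does not change. For a rigidly moving lattice, $C_1$ is the number of periods traveled~\cite{Thouless}. $\square$

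Consider now two sliding sublattices with $p_{1,2}>0$ and $X=1$,
\begin{equation}\label{lattice}
\R=p_1\cos^2(2\pi x)+p_2\cos^2[\pi(x-s)] .
\end{equation}
Critical points solve $2p_1\sin4\pi x+p_2\sin2\pi(x-s)=0$. They are degenerate if also $4p_1\cos4\pi x+p_2\cos2\pi(x-s)=0$, which requires
\begin{equation}
p_2^2=4p_1^2(1+3\cos^24\pi x).
\end{equation}
This is the astroid familiar from the Stoner--Wohlfarth model~\cite{SW}. Outside the range $2p_1\le p_2\le4p_1$, the global maximum $q(0)=0$ therefore continues as a track for all $s$. At integer $s$ the critical points solve $(4p_1\cos2\pi x+p_2)\sin2\pi x=0$.

If $p_2>4p_1$, no critical point can cross $x=s\pm1/4$, and there are two of them per period. If $p_2<2p_1$, none can cross $x=\pm1/8$. Thus, for integer $N$,
\begin{equation}\label{dich}
q(N)=N\quad\text{if }p_2>4p_1,\qquad q(N)=0\quad\text{if }p_2<2p_1 .
\end{equation}
In the first case $C_1=1$ by Proposition~\ref{chern}. The lattice of Ref.~\onlinecite{Ye}, $p_1=p_2=3$, belongs to the second case, although it also has $C_1=1$.

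\section{Solitons in a static lattice}

By a \emph{fundamental soliton} we mean a minimizer of $H_0$ at a given power. Let $e=\inf_{\|u\|=1}\E(u)$ and $\R_*=\max\R-\min\R$, and define
\begin{equation}\label{eps}
\varepsilon=\frac{2(e+1+\R_*)}{c_KU}.
\end{equation}
By (\ref{cK}), every state with $\E\le e+1+\R_*$ is concentrated:
\begin{equation}\label{conc}
\iint\tau(x-y)|u(x)|^2|u(y)|^2dx\,dy\le\varepsilon .
\end{equation}
Narrow trial functions give $e=o(U)$, so $\varepsilon\to0$ as $U\to\infty$ for every kernel.

For the kernel (\ref{exp}) we have $W\le|x|/2d$, so a trial function of width $(d/U)^{1/3}$ gives $e\le C(U/d)^{2/3}$. Since $W$ is concave for $x>0$, $c_K=W(1)\ge0.3/d$ for $d\ge1$. Therefore
\begin{equation}\label{epsd}
\varepsilon\le C(d/U)^{1/3}\qquad(U\ge d\ge1).
\end{equation}
Multiplying the stationary equation for $\psi\propto e^{ibz}$ by $\bar\psi$ and integrating gives
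\begin{equation}\label{bU}
b\le\max\R+U/(2\sqrt d).
\end{equation}

For higher-order states we call the kernel \emph{smooth} if it is radial, has six bounded continuous derivatives, and satisfies (\ref{cK}). Then
\begin{equation}
W(x)=\kappa\left(\tfrac12|x|^2+g|x|^4\right)+O(|x|^6),\qquad\kappa>0 .
\end{equation}
A high-power beam in such a medium induces a nearly parabolic waveguide~\cite{Snyder} and has the width
\begin{equation}
\eta=(\kappa U)^{-1/4}.
\end{equation}
In the variable $\xi=x/\eta$, the leading-order soliton profiles are the normalized oscillator modes
\begin{equation}\label{modes}
\phi_0\propto\mathrm{H}_m(\xi)e^{-\xi^2/2}\quad(D=1),\qquad
\phi_0\propto(\xi_1+i\xi_2)^me^{-|\xi|^2/2}\quad(D=2),
\end{equation}
where $\mathrm H_m$ is a Hermite polynomial. The first is a multipole with $m+1$ poles, and the second is a vortex of charge $m$. Perturbations will be measured in the norm $\|f\|_\Sigma=\|f\|+\|\xi f\|+\|\nabla f\|$.

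\section{Thouless pumping of solitons}

We begin with fundamental solitons, allowing for a small excess of energy at the input.

\begin{theorem}\label{t1}
Let $\R(\cdot,0)$ have one global maximum per cell, and let it be the starting point of a track $q$. There are $c,C$, depending only on $\R$ and $N$, with the following property. If $\varepsilon+\alpha\le c$ and $H_0(u(0))\le\inf H_0+\varepsilon$, then, after shifting $q$ by a lattice vector,
\begin{equation}\label{main1}
\av{\tau(x-q(\alpha z))}+\E(u)-e\le C(\varepsilon+\alpha^2),\qquad0\le z\le N/\alpha .
\end{equation}
If $\av{|x|}$ is finite at the input, then also
\begin{equation}\label{main1b}
\big|x_c(z)-x_c(0)-[q(\alpha z)-q(0)]\big|\le C\left(\sqrt\varepsilon+\alpha+\varepsilon/\alpha\right).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A}. By (\ref{main1}), all but a fraction $O(\varepsilon+\alpha^2)$ of the power stays in any fixed neighborhood of the moving maximum. This bound does not deteriorate as $\alpha\to0$ at fixed power. The term $\varepsilon/\alpha$ in (\ref{main1b}) allows for weak radiation traveling far away. At fixed $\alpha$, it vanishes as $U\to\infty$.

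Together with (\ref{dich}), the theorem has two consequences for the lattice (\ref{lattice}) at small $\alpha$.

(i) For $p_2>4p_1$, the fundamental soliton is displaced by $C_1X=1$ per cycle at \emph{every} power above a threshold. The same holds for any lattice covered by Proposition~\ref{chern}, with its own $C_1X$. No assumption on band populations is needed.

(ii) For $p_2<2p_1$, the fundamental soliton stays in its initial cell at every power above a threshold, for every kernel satisfying (\ref{cK}).

For the exponential kernel with $d\ge1$, Eq.~(\ref{epsd}) shows that $U\ge Cd$ suffices in both cases. By (\ref{bU}), the upper border of the pumping domain in case (ii) obeys
\begin{equation}\label{bupp}
b_{\rm upp}\le p_1+p_2+C\sqrt d ,
\end{equation}
with $C$ independent of $d$ and $\alpha$. This applies to $p_1=p_2=3$. In the adiabatic regime, the pumping domain that Ref.~\onlinecite{Ye} describes as unbounded thus has an upper border for every $d$. Nonlocality postpones the breakdown but does not remove it.

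Higher-order solitons are not energy minimizers, so the argument for Theorem~\ref{t1} does not apply to them. Our main result for these states is the following.

\begin{theorem}\label{t2}
Fix a smooth kernel, an integer $m\ge0$, and a track $q$ on $[0,N]$. There are $c,C$ with the following property. Let $\alpha\le c$ and $\eta\le c\alpha$, and let
\[
u(x,0)=\eta^{-D/2}f\big((x-q(0))/\eta\big),\qquad
\|f\|=1,\quad\delta_0:=\|f-\phi_0\|_\Sigma\le\eta,\quad|P(0)|\le c .
\]
Then for $0\le z\le N/\alpha$ there are real $\theta(z)$, $a(z)$, $\Pi(z)$ such that
\begin{equation}\label{frame}
u=\eta^{-D/2}e^{i\theta+i\Pi\cdot(x-a)}\,v\big((x-a)/\eta,z\big),
\end{equation}
where
\begin{gather}
\|v-\phi_0\|\le C[\delta_0+\eta^2(1+z)],\qquad\|v-\phi_0\|_{H^1}\le C\eta,\label{shape}\\
|a-q(\alpha z)|+|x_c-q(\alpha z)|\le C\big(\alpha+\eta/\alpha+|P(0)|\big).\label{pos}
\end{gather}
\end{theorem}

The proof is in Appendix~\ref{C}. The condition $\eta\le c\alpha$ reads $U\ge C\alpha^{-4}$, and there is no upper limit on $U$. The bound (\ref{shape}) expresses stability: an input perturbation is amplified by at most a constant factor over a distance that may grow as $U^{1/4}$.

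In one dimension, the $H^1$ bound implies uniform closeness to $\phi_0$, so all $m+1$ out-of-phase poles survive. In two dimensions it implies uniform closeness on some circle of radius $1\le|\xi|\le2$, so the phase still winds $m$ times around the core. For $p_2>4p_1$, the lattice (\ref{lattice}) therefore pumps multipoles of every order by one period per cycle. The lattice $\R(x_1,s)+\R(x_2,s)$ pumps vortices of every charge by the vector $(1,1)$.

The stability has a simple origin. The oscillator spectrum is equidistant, so the mode $m$ can decay resonantly into the modes $m+2$ and $m-2$. The quartic term of the kernel drives this process, but it also detunes it. For every $m$ the two effects combine into a positive conserved quantity, Eq.~(\ref{L}) below.

\section{Some general considerations}

The exponential kernel has a cusp and is not covered by Theorem~\ref{t2}. In a uniform medium with this kernel, solitons with more than four poles are numerically unstable~\cite{Xu}, so preservation of the shape cannot be expected for all $m$. Transport, however, does not require it.

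\begin{theorem}\label{t3}
Let $K$ be given by (\ref{exp}). Fix a track $q$ on $[0,N]$ and any normalized $f$ with $\|f\|_\Sigma<\infty$ and zero mean position and momentum. Put $\ell=(d/U)^{1/3}$ and $u(x,0)=\ell^{-1/2}f((x-q(0))/\ell)$. There are $c,C$, independent of $d$, such that if $\alpha\le c$ and
\[
r:=\ell+\frac1{\alpha^2\ell^2\sqrt d}\le c\alpha,
\]
then $\av{|x-x_c|}\le Cr$ and $|x_c-q(\alpha z)|\le C(\alpha+r/\alpha)$ for $0\le z\le N/\alpha$.
\end{theorem}

\emph{Proof.} Since $W\le|x|/2d$, we have $\E\le C\ell^{-2}$ at the input. By (\ref{balance}) this persists for $N$ cycles. The rms width $L$ obeys $|dL/dz|\le\|u_x\|\le C/\ell$, so $L\le C/(\alpha\ell)$. The inequality $W\ge|x|/2d-x^2/4d^{3/2}$ now gives
\[
\av{|x-x_c|}\le\iint|x-y|\,|u(x)|^2|u(y)|^2dx\,dy\le\frac{4d\E}U+\frac{L^2}{\sqrt d}\le Cr .
\]
Hence $dx_c/dz=P$ and $dP/dz=\R_x(x_c,s)+O(r)$. Lemma~\ref{particle} of Appendix~\ref{B} completes the proof. $\square$

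The condition on $r$ holds in the window $C\alpha^{-3}d\le U\le c\,\alpha^{9/2}d^{7/4}$. This window is nonempty for large $d$ and widens with $d$, whatever the number of poles.

All our thresholds are sufficient conditions with unevaluated constants, so they do not certify a particular value such as $\alpha=0.01$. The number of cycles is arbitrary, but the constants depend on it. We have not treated low powers or the range $2p_1\le p_2\le4p_1$. Theorem~\ref{t2} concerns all inputs near the modes (\ref{modes}) and does not construct exact stationary states.

For orientation we add a heuristic estimate, which is not used in any proof. For $d\gg1$, a Gaussian beam of rms width $L$ minimizes $\E$ when $U=\sqrt\pi d/2L^3$. Averaging (\ref{lattice}) over this beam multiplies $p_2/p_1$ by $e^{6\pi^2L^2}$. For $p_1=p_2$ this ratio falls to $2$ at $U\approx700d$, that is, at $b\approx350\sqrt d$. Such large values would explain why the border (\ref{bupp}) was not seen in Ref.~\onlinecite{Ye} at $d\gtrsim1$.

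\section{Conclusion}

We have proved that high-power solitons in nonlocal media follow the maxima of a slowly varying lattice. For lattices with one maximum per period, this gives transport quantized by the Chern index with no upper power limit. When the static sublattice pins the maxima, it gives breakdown for every degree of nonlocality. For smooth kernels, the same rule governs multipoles and vortices of every order, which keep their structure during pumping. Optimal thresholds, and the stability of the shape of low-order multipoles for the exponential kernel, remain open.

\appendix

\section{Transport of fundamental solitons}
\label{A}

We prove Theorem~\ref{t1}. The idea of correcting the energy by a term linear in the driving velocity and then applying Gr\"onwall's inequality appears in Ref.~\onlinecite{BS}. Here the reference object is the lattice maximum rather than an instantaneous ground state. Put
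\[
\sigma=\av{\tau(x-q)},\qquad\Delta=H_s(u)-e+\R(q,s)=\E-e+\av{\R(q,s)-\R}.
\]

\emph{The input.} Whenever (\ref{conc}) holds, there is a point $y$ with $\av{\tau(x-y)}\le\varepsilon$. Take a trial state with $\E\le e+\varepsilon$ and translate it so that its point $y$ is $q(0)$. This gives $\inf H_0\le e-\R(q(0),0)+C\varepsilon$, so the input has $\Delta\le C\varepsilon$.

At $s=0$ both $\E-e$ and $\av{\R(q,0)-\R}$ are nonnegative, so each is $O(\varepsilon)$. Moreover, $\R(q(0),0)-\R(x,0)\ge c\min_\lambda\tau(x-q(0)-\lambda)$, where $\lambda$ runs over lattice vectors. Since $\sqrt\tau$ obeys the triangle inequality, the point $y$ of the input lies within $C\sqrt\varepsilon$ of some $q(0)+\lambda$. Shifting $q$ by $\lambda$, we obtain $\sigma(0)\le C\varepsilon$.

\emph{Coercivity.} Choose $r_0\le1/2$ and $c_0>0$ such that $\R(q,s)-\R(x,s)\ge c_0|x-q|^2$ for $|x-q|\le2r_0$ and $0\le s\le N$. Suppose that
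\begin{equation}\label{boot}
\sigma\le r_0^2/2,\qquad\Delta\le1 .
\end{equation}
Then (\ref{conc}) holds, and at least half of the power lies within $r_0$ of $q$. By (\ref{conc}), the fraction farther than $2r_0$ from $q$ is at most $\varepsilon/r_0^2$. Consequently,
\begin{equation}\label{coer}
\av{\R(q,s)-\R}\ge c_0\sigma-C_0\varepsilon,\qquad C_0=(c_0+\R_*)/r_0^2 .
\end{equation}
Next, for a real Lipschitz function $\chi$, the inequality $\E(e^{it\chi}u)\ge e$ holds for all real $t$. Its left side is quadratic in $t$, so
\begin{equation}\label{current}
\Big|\int\nabla\chi\cdot j\,dx\Big|^2\le2(\E-e)\av{|\nabla\chi|^2}.
\end{equation}
In particular, $\E-e\ge|P|^2/2$.

\emph{Propagation.} Define
\[
G=\Delta-\alpha q'\cdot P+\tfrac12\alpha^2|q'|^2+C_0\varepsilon+\alpha^2 .
\]
By (\ref{coer}),
\[
G\ge\left(\E-e-\tfrac12|P|^2\right)+\tfrac12|P-\alpha q'|^2+c_0\sigma+\alpha^2 ,
\]
and all four terms are nonnegative. Hence $\sigma$, $\E-e$, and $\Delta$ are at most $CG$. Equations (\ref{balance})--(\ref{Sbound}) give
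\[
\frac{dG}{dz}=-\alpha\av S-\alpha^2q''\cdot(P-\alpha q')\le C\alpha G .
\]
Since $G(0)\le C(\varepsilon+\alpha^2)$, we have $G\le Ce^{CN}(\varepsilon+\alpha^2)$ as long as (\ref{boot}) holds. For small $\varepsilon+\alpha$ this makes both inequalities in (\ref{boot}) strict. By continuity they hold up to $z=N/\alpha$, which proves (\ref{main1}).

\emph{Center of mass.} Write $y=\chi_0(y)+\chi(y)$, where the vector function $\chi_0$ is smooth, compactly supported, and equal to $y$ for $|y|\le1$. Then $x_c-q=\av{\chi_0(x-q)}+\av{\chi(x-q)}$, and the first term is $O(\sqrt\sigma)$. The gradient of $\chi$ is bounded and vanishes for $|y|\le1$. The continuity equation and (\ref{current}) therefore give
\[
\Big|\frac d{dz}\av{\chi(x-q)}\Big|\le C\sqrt{(\E-e)\sigma}+C\alpha\sigma\le C(\varepsilon+\alpha^2).
\]
Integration over $z\le N/\alpha$ proves (\ref{main1b}). $\square$

\section{Motion near a lattice maximum}
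\label{B}

\begin{lemma}\label{particle}
Let $da/dz=P+r_1$ and $dP/dz=\nabla\R(a,\alpha z)+r_2$, with $|r_1|+|r_2|\le r$ for $z\le N/\alpha$. If
$\varrho=|a(0)-q(0)|+|P(0)|+\alpha+r/\alpha$ is small enough, then $|a-q(\alpha z)|\le C\varrho$ for $z\le N/\alpha$.
\end{lemma}

\emph{Proof.} Near the track, $G=\frac12|P-\alpha q'|^2+\R(q,s)-\R(a,s)$ is comparable to $|P-\alpha q'|^2+|a-q|^2$. By (\ref{Sbound}),
\[
\frac{dG}{dz}=-\alpha S(a,s)+(P-\alpha q')\cdot(r_2-\alpha^2q'')-r_1\cdot\nabla\R(a,s)
\le C\alpha G+C(\alpha^2+r)\sqrt G .
\]
Gr\"onwall's inequality gives $\sqrt G\le C\varrho$, which keeps $a$ near the track. $\square$

\section{Stability of multipoles and vortices}
\label{C}

We prove Theorem~\ref{t2} using modulation parameters, as in Refs.~\onlinecite{FGJS,AbouSalem}. Since the energy is not coercive near an excited state, we supplement it with a second functional. Scalar products $\langle\cdot|\cdot\rangle$ are antilinear in the first argument. A dot denotes the derivative with respect to $t=z/\eta^2$.

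\subsection{Profile and moving frame}

Let $h=\frac12(-\nabla^2+|\xi|^2)$, so that $h\phi_0=\lambda_0\phi_0$. Put $W_\eta(\xi)=W(\eta\xi)/\kappa\eta^2$ and $\vartheta(\xi)=\min(|\xi|^2,\eta^{-2})$. Then $c\vartheta\le W_\eta\le C\vartheta$. For a real integrable $\rho$, define $\V[\rho]$ by
\[
W_\eta*\rho=(\text{affine function of }\xi)+\tfrac12|\xi|^2\!\int\!\rho+\eta^2\V[\rho],
\]
where $\V[\rho]$ and its gradient vanish at $\xi=0$. Let $\V_0[\rho]$ be $g|\xi|^4*\rho$ with its affine part removed. With $M[f]=\int f\rho$ and $\zeta=\xi_1+i\xi_2$, for $D=1$ and $D=2$ respectively,
\begin{align}
\V_0/g&=M[1]\xi^4-4M[\xi]\xi^3+6M[\xi^2]\xi^2,\label{V1}\\
\V_0/g&=M[1]|\zeta|^4+4M[|\zeta|^2]|\zeta|^2+2\Re\big(M[\bar\zeta^2]\zeta^2-2M[\bar\zeta]\zeta|\zeta|^2\big).\label{V2}
\end{align}
The Hessian of $W_\eta$ differs from the identity by $O(\eta^2\vartheta)$, and from the Hessian of $|\xi|^2/2+g\eta^2|\xi|^4$ by $O(\eta^4|\xi|^4)$. Taylor's formula thus gives
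\begin{equation}\label{Vb}
\begin{split}
|\V[\rho]|&\le C(1+|\xi|)^4\int(1+\vartheta)|\rho|,\\
|\V[\rho]-\V_0[\rho]|&\le C\eta^2(1+|\xi|)^6\int(1+|\xi'|)^4|\rho(\xi')|\,d\xi' .
\end{split}
\end{equation}

The potential $V_0=\V_0[|\phi_0|^2]$ is an even polynomial, radial for $D=2$. The level $\lambda_0$ is simple (for $D=2$, at angular momentum $m$). With $\lambda_1=\langle\phi_0|V_0\phi_0\rangle$, the equation $(h-\lambda_0)\phi_1=(\lambda_1-V_0)\phi_0$ therefore has a solution $\phi_1\perp\phi_0$ with the symmetry of $\phi_0$. It is a polynomial times a Gaussian. Let $\phi$ be $\phi_0+\eta^2\phi_1$, normalized, and let $\lambda=\lambda_0+\eta^2\lambda_1$. By (\ref{Vb}),
\begin{equation}\label{res}
\big\|(h+\eta^2\V[|\phi|^2]-\lambda)\phi\big\|\le C\eta^4 .
\end{equation}

In (\ref{frame}) write $v=\phi+w$, and fix $\theta$, $a$, $\Pi$ by the conditions
\begin{equation}\label{orth}
\Re\langle i\phi|w\rangle=\Re\langle i\xi_k\phi|w\rangle=\Re\langle\partial_k\phi|w\rangle=0,\qquad1\le k\le D.
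\end{equation}
The vectors $i\phi_0$, $i\xi_k\phi_0$, $\partial_k\phi_0$ are linearly independent over the reals, because no nonzero real combination of $\xi_k$ and $-i\partial_k$ has an $L^2$ eigenfunction. Their Gram matrix is thus invertible. The implicit function theorem gives $C^1$ parameters as long as $\delta=\|w\|$ is small, which we assume until the last step. Initially, $\|w\|_\Sigma\le C(\delta_0+\eta^2)\le C\eta$ and $|a-q(0)|\le C\eta^2$. Normalization and (\ref{orth}) give $\langle\phi|w\rangle=-\delta^2/2$.

Substitution into (\ref{nls}) yields
\begin{equation}\label{veq}
i\dot v=\hat Hv,\qquad\hat H=h-\lambda+\eta^2\V[|v|^2]-\eta^4Q+A,\qquad A=\mu_0+\mu_1\cdot\xi-i\mu_2\cdot\nabla .
\end{equation}
Here $\eta^2Q$ is $\R(a+\eta\xi,s)$ minus its affine Taylor part, so $|Q|\le C|\xi|^2$. All affine potentials are included in $A$. The coefficients $\mu$ are real, and $\mu_2=\eta(\Pi-da/dz)$. We use (\ref{veq}) only in scalar products with polynomials times Gaussians.

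\subsection{Energy estimate}

Let $p=\langle v|-i\nabla v\rangle$ and $\E_\eta(v)=\frac12\|\nabla v\|^2+\frac12\int(W_\eta*|v|^2)|v|^2$. Then
\[
P=\Pi+p/\eta,\qquad\E(u)=\tfrac12|P|^2+\eta^{-2}\left[\E_\eta(v)-\tfrac12|p|^2\right].
\]
By (\ref{balance}), $\E(u)$ increases by at most $C$ during $N$ cycles. Hence
\begin{equation}\label{en}
\E_\eta(v)-\tfrac12|p|^2\le\E_\eta(v(0))+C\eta^2 .
\end{equation}
With $V=W_\eta*|\phi|^2$ and $\tilde\rho=2\Re(\bar\phi w)+|w|^2$,
\[
\E_\eta(v)-\E_\eta(\phi)=2\Re\langle(-\tfrac12\nabla^2+V)\phi|w\rangle+\tfrac12\|\nabla w\|^2+\int V|w|^2+\tfrac12\int(W_\eta*\tilde\rho)\tilde\rho .
\]
Put $\nu=\int\vartheta|w|^2$. Since $V$ is even and $V(0)=O(1)$, Eq.~(\ref{res}) shows that the first term is $O(\delta^2+\eta^4\delta)$. The third term lies between $c\nu-C\delta^2$ and $C(\nu+\delta^2)$. The last term is $O(\delta^2+\delta\nu)$, because $\vartheta(\xi-\xi')\le2\vartheta(\xi)+2\vartheta(\xi')$.

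These bounds give $\E_\eta(v(0))\le\E_\eta(\phi)+C\eta^2$. Also, $|p|\le C\delta+\delta\|\nabla w\|$, since $\phi$ has zero momentum by parity. For small $\delta$, Eq.~(\ref{en}) now implies
\begin{equation}\label{H1}
\|\nabla w\|^2+\nu\le C(\delta^2+\eta^2).
\end{equation}

\subsection{Linearized dynamics}

Set $F=\eta^2(\eta^2+\delta^2)$ and $\rho_1=2\Re(\bar\phi_0w)$. Equations (\ref{Vb}), (\ref{res}), and (\ref{H1}) give, in $L^2$,
\begin{equation}\label{Hphi}
\hat H\phi=A\phi+\eta^2\V_0[\rho_1]\phi_0+O(F).
\end{equation}
For a polynomial times a Gaussian $\chi$, we have $i\frac d{dt}\langle\chi|w\rangle=\langle\chi|\hat H\phi\rangle+\langle\hat H\chi|w\rangle$. The same estimates then give
\begin{equation}\label{test}
i\frac d{dt}\langle\chi|w\rangle=\langle\chi|(h-\lambda_0)w+A\phi+\eta^2Bw\rangle+O(F+|\mu|\delta),
\end{equation}
where $Bw=(V_0-\lambda_1)w+\V_0[\rho_1]\phi_0$.

The identities
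\begin{equation}\label{comm}
(h-\lambda_0)\xi\phi_0=-\nabla\phi_0,\qquad(h-\lambda_0)\nabla\phi_0=-\xi\phi_0
\end{equation}
show that $i(h-\lambda_0)$ preserves the real span of $i\phi_0$, $i\xi_k\phi_0$, $\partial_k\phi_0$. When we differentiate (\ref{orth}) using (\ref{test}), the term with $h-\lambda_0$ is therefore $O(\eta^2\delta)$. The term with $A\phi$ is the Gram matrix applied to $-\mu$. It follows that
\begin{equation}\label{mu}
|\mu|\le C(\eta^2\delta+F),
\end{equation}
and the error in (\ref{test}) is $O(F)$.

Finally, $\delta^2=2-2\Re\langle\phi|v\rangle$, so $d\delta^2/dt=2\Im\langle w|\hat H\phi\rangle$. By (\ref{orth}), $A\phi$ does not contribute, and
\begin{equation}\label{ddelta}
\frac{d\delta^2}{dt}=2\eta^2\Im\langle w|\V_0[\rho_1]\phi_0\rangle+O(\delta F).
\end{equation}

\subsection{An almost conserved positive quantity}

For $D=1$, let $|n\rangle$ be the Hermite basis. For $D=2$, use the circular basis $|n_+,n_-\rangle$, in which $\zeta=\hat a_+^\dagger+\hat a_-$, and abbreviate $|n\rangle=|n,0\rangle$. In both cases $\phi_0=|m\rangle$, and $\xi$ (or $\zeta$ and $\bar\zeta$) has real matrix elements. Let $c_k$ be the coefficients of $w$, with $c_k=0$ for negative indices. Define
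\[
c_+=c_{m+2},\quad c_-=\bar c_{m-2},\quad
\beta_+=\tfrac12\sqrt{(m+1)(m+2)},\quad\beta_-=\tfrac12\sqrt{m(m-1)},
\]
and
\begin{equation}\label{L}
\mathcal L=\delta^2+|Z|^2,\qquad Z=\beta_+c_++\beta_-c_- .
\end{equation}
Clearly $\delta^2\le\mathcal L\le C\delta^2$. We have $\langle m\pm2|A\phi_0\rangle=0$, and at leading order both $c_\pm$ rotate as $e^{-2it}$. Equations (\ref{test})--(\ref{ddelta}) thus give
\[
\dot{\mathcal L}=\eta^2\mathcal B+O(\delta F).
\]
Here $\mathcal B$ is a finite sum, with real $\eta$-independent coefficients, of imaginary parts of monomials $\bar c_kc_l$ and $c_kc_l$. For $D=2$ each monomial conserves angular momentum, because $\mathcal L$ and $B$ are rotation invariant.

By (\ref{test}) and (\ref{mu}), each monomial $\mathcal M$ obeys $\dot{\mathcal M}=-in\mathcal M+O(\eta^2\delta^2+\delta F)$ with an integer $n$. If $n\ne0$, then
\begin{equation}\label{nf}
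\eta^2\mathcal M=\frac d{dt}\Big(\frac{i\eta^2\mathcal M}n\Big)+O(\delta F).
\end{equation}
The resonant monomials, those with $n=0$, are $|c_k|^2$ and $c_{m+j}c_{m-j}$. The former are real and do not contribute. Among the latter only $j\le2$ occurs, because one factor always comes from $Z$ or from a moment of $\rho_1$ of order at most two. We treat the three cases in turn.

For $j=0$, the relation $\langle\phi|w\rangle=-\delta^2/2$ gives $c_m=O(\delta^2+\eta^2\delta)$. The contribution to $\dot{\mathcal L}$ is $O(\delta F)$.

For $j=1$, the conditions (\ref{orth}) give $\sqrt{m+1}\,c_{m+1}=\sqrt m\,\bar c_{m-1}+O(\eta^2\delta)$. Hence $\Im(c_{m+1}c_{m-1})=O(\eta^2\delta^2)$, and the contribution is again $O(\delta F)$.

For $j=2$ we compute the coefficient. Put $\gamma=6g$ for $D=1$ and $\gamma=4g$ for $D=2$. The expectation of $|\xi|^2$ in the state $|n\rangle$ is linear in $n$. That of $|\xi|^4$ is $\frac34(2n^2+2n+1)$ for $D=1$ and $(n+1)(n+2)$ for $D=2$. In both cases $\langle n|V_0|n\rangle$ is quadratic in $n$ with leading coefficient $\gamma/4$, so
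\[
\langle m\pm2|V_0|m\pm2\rangle-\lambda_1=\pm\omega+\gamma
\]
for some real $\omega$.

For $D=1$, we have $\langle m\pm2|\xi^2|m\rangle=\beta_\pm$, and the part of $\int\xi^2\rho_1$ rotating as $e^{-2it}$ is $Z$. For $D=2$, we have $\langle m+2|\zeta^2|m\rangle=2\beta_+$ and $\langle m-2|\bar\zeta^2|m\rangle=2\beta_-$, and the corresponding part of $\int\bar\zeta^2\rho_1$ is $2Z$. By (\ref{V1}) and (\ref{V2}), the resonant terms of (\ref{test}) are therefore the same in both dimensions:
\[
i\dot c_\pm=(2+\eta^2\omega)c_\pm\pm\eta^2\gamma(c_\pm+\beta_\pm Z).
\]
The terms with $Z$ contribute to (\ref{ddelta}) the amount
\[
2\eta^2\gamma\Im\big[(\beta_+\bar c_+-\beta_-\bar c_-)Z\big]=4\eta^2\gamma\beta_+\beta_-\Im(\bar c_+c_-).
\]
The resonant part of $d|Z|^2/dt$ is
\[
2\eta^2\gamma\Im\big[\bar Z(\beta_+c_+-\beta_-c_-)\big]=-4\eta^2\gamma\beta_+\beta_-\Im(\bar c_+c_-).
\]
These cancel for every $m$ and either sign of $g$.

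Subtracting the total derivatives (\ref{nf}), we obtain $\tilde{\mathcal L}=\mathcal L+O(\eta^2\delta^2)$. It is comparable to $\delta^2$ and satisfies $|d\tilde{\mathcal L}/dt|\le C\delta F$. In the variable $z$ this gives
\begin{equation}\label{final}
\delta(z)\le C(\delta_0+\eta^2)+C\int_0^z(\eta^2+\delta^2)\,dz' .
\end{equation}

\subsection{Completion of the proof}

As long as $\delta\le M_0\eta$, the right side of (\ref{final}) is at most $C\eta+C(1+M_0^2)N\eta^2/\alpha$. Choose first $M_0$ large and then $\eta/\alpha$ small, so that this is below $M_0\eta/2$. By continuity, $\delta\le M_0\eta$ up to $z=N/\alpha$. Equations (\ref{final}) and (\ref{H1}), together with $\|\phi-\phi_0\|_{H^1}\le C\eta^2$, now prove (\ref{shape}).

It remains to locate the beam. By (\ref{mu}), $da/dz=\Pi-\mu_2/\eta=P-p/\eta+O(\eta^2)$. Let $Y=2\Re\langle\xi\phi|w\rangle=O(\eta)$. Equations (\ref{test}) and (\ref{comm}) give
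\[
\dot Y=2\Re\langle-i\nabla\phi|w\rangle+O(\eta^2)=p+O(\eta^2),
\]
where we used $|\langle w|\nabla w\rangle|\le C\eta^2$. The point $\tilde a=a+\eta Y$ therefore obeys $d\tilde a/dz=P+O(\eta)$.

Since $\av{\tau(x-a)}=\eta^2\int\vartheta|v|^2\le C\eta^2$, we also have $dP/dz=\nabla\R(\tilde a,s)+O(\eta)$. Lemma~\ref{particle} with $r=C\eta$ proves the bound on $a$ in (\ref{pos}). The bound on $x_c$ follows from $d(x_c-\tilde a)/dz=O(\eta)$ and $|x_c(0)-\tilde a(0)|\le C\eta^2$. $\square$

\begin{thebibliography}{99}
\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{Jurgensen21} M. J\"urgensen, S. Mukherjee, and M. C. Rechtsman, Nature \textbf{596}, 63 (2021).
\bibitem{Jurgensen22} M. J\"urgensen and M. C. Rechtsman, Phys. Rev. Lett. \textbf{128}, 113901 (2022).
\bibitem{Mostaan} N. Mostaan, F. Grusdt, and N. Goldman, Nat. Commun. \textbf{13}, 5997 (2022).
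\bibitem{Fu} Q. Fu, P. Wang, Y. V. Kartashov, V. V. Konotop, and F. Ye, Phys. Rev. Lett. \textbf{128}, 154101 (2022).
\bibitem{Hu} X. Hu, Z. Li, A.-X. Chen, and X. Luo, arXiv:2401.09148.
\bibitem{Fu2D} Q. Fu, P. Wang, Y. V. Kartashov, V. V. Konotop, and F. Ye, Phys. Rev. Lett. \textbf{129}, 183901 (2022).
\bibitem{Ye26} F. Ye, Y. V. Kartashov, and V. V. Konotop, arXiv:2609.08691.
\bibitem{Ye} F. Ye, A. H. Ryazhapov, Y. V. Kartashov, and V. V. Konotop, ``Thouless pumping of solitons in a nonlocal medium,'' arXiv:2507.05840.
\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. \textbf{250}, 613 (2004).
\bibitem{AbouSalem} W. K. Abou Salem, J. Math. Phys. \textbf{49}, 032101 (2008).
\bibitem{BS} S. Bachmann and S. Schraven, arXiv:2611.02231.
\bibitem{APPP} A. Athanassoulis, T. Paul, F. Pezzotti, and M. Pulvirenti, arXiv:1010.4889.
\bibitem{CC} P. Cao and R. Carles, arXiv:1101.4851.
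\bibitem{Snyder} A. W. Snyder and D. J. Mitchell, Science \textbf{276}, 1538 (1997).
\bibitem{Xu} Z. Xu, Y. V. Kartashov, and L. Torner, Opt. Lett. \textbf{30}, 3171 (2005).
\bibitem{Briedis} D. Briedis, D. E. Petersen, D. Edmundson, W. Krolikowski, and O. Bang, Opt. Express \textbf{13}, 435 (2005).
\bibitem{Yakimenko} A. I. Yakimenko, V. M. Lashkin, and O. O. Prikhodko, Phys. Rev. E \textbf{73}, 066605 (2006).
\bibitem{Skupin} S. Skupin, O. Bang, D. Edmundson, and W. Krolikowski, Phys. Rev. E \textbf{73}, 066603 (2006).
\bibitem{OT} V. Ovsienko and S. Tabachnikov, \emph{Projective Differential Geometry Old and New} (Cambridge University Press, 2005).
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, 1966).
\bibitem{SW} E. C. Stoner and E. P. Wohlfarth, Philos. Trans. R. Soc. London A \textbf{240}, 599 (1948).
\end{thebibliography}

\end{document}
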